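\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,natbib,times,hyperref}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\hat}{\widehat}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\sfp}{\mathsf p}
\newcommand{\sfk}{\mathsf k}
\newcommand{\sfI}{\mathsf I}
\newcommand{\sfd}{\mathsf d}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\rdiv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\smin}{\sigma_{\min}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\quad}
\newcommand{\myendproof}{\hfill$\square$}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Co}[Th]{Corollary}
\newtheorem{Def}[Th]{Definition}
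\newtheorem{As}[Th]{Assumption}

\title{Score accuracy is enough: log-density Hessian estimation\\
and deterministic sampling from an arbitrary score estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study what can be recovered from a score estimate that is only known to be accurate in $L^2$. We show that an explicit linear smoothing across neighbouring noise levels turns any such estimate into a smooth one whose Jacobian matrix approximates the log-density Hessian. Up to logarithms, the error grows by the factor $\sqrt k$, where $k$ is the intrinsic dimension of the data, and this factor cannot be improved. We then prove that $T$ steps of the deterministic DDIM sampler, run with the smoothed estimate, have total variation error $\tilde{\mathcal O}(k/T + \sqrt k\,\eps)$, where $\eps$ is the error of the original estimate. The bounds hold for every compactly supported data distribution and every measurable estimate, and they do not involve the ambient dimension. Thus, the assumptions on derivatives of the estimate, which underlie the existing theory of ODE-based samplers, can be removed by post-processing.
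\end{abstract}

\section{Introduction}

Let $\mu$ be a data distribution on $\R^D$ and let $\sfp_\sigma$ be the density of its convolution with $\cN(0,\sigma^2 I_D)$. A diffusion model estimates the scores $s_\sigma = \nabla\log\sfp_\sigma$ and plugs the estimates into a stochastic or an ordinary differential equation \citep{song21sde}. Both implicit and denoising score matching control the error in $L^2(\sfp_\sigma)$. For stochastic samplers nothing more is required \citep{chen23sampling, benton24}.

Deterministic samplers, such as DDIM \citep{song21ddim}, behave differently. \citet{li24sharp} bounded the total variation error of $T$ steps by $D/T + \sqrt D\,\eps_{\rm score} + D\,\eps_{\rm Jac}$ up to logarithms, where $\eps_{\rm Jac}$ is the error of the \emph{Jacobian matrix} of the estimate. They also showed that a small score error alone does not suffice. \citet{liang25} and \citet{tang25} replaced $D$ in the first term with an intrinsic dimension, still under assumptions on derivatives of the error. Other works require bounded first and second derivatives of the estimate \citep{huang24} or insert stochastic corrector steps \citep{chen23ode}.

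Assumptions on the Jacobian matrix have been verified for specially designed estimates. \citet{cai25} used a regularized kernel estimate, whose rate suffers from the curse of dimensionality. \citet{ymp25} considered the model
\begin{equation}\label{eq:model}
Y = g^*(U) + \sigma_{\rm data}\,\xi, \qquad U\sim\mathrm{Un}([0,1]^d),\quad \xi\sim\cN(0,I_D),
\end{equation}
with a $\beta$-H\"older map $g^*$ into the unit ball. They obtained the rate $n^{-2\beta/(2\beta+d)+o(1)}$ for the squared error of the Hessian from weighted Gagliardo--Nirenberg inequalities. Their networks must satisfy a constraint on derivatives of order about $\sqrt{\log n}$, stated in a norm weighted by the unknown density. One can also add higher-order terms to the training loss \citep{meng21}. None of these approaches applies to a given, already trained estimate. This raises the first question.

\begin{quote}
\emph{\textbf{Q1}: Does an arbitrary $L^2$-accurate score estimate determine the log-density Hessian? If so, how much accuracy is lost?}
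\end{quote}

The main reason to care about the Hessian is sampling. The recent survey of \citet[Problem III.3]{survey26} asks whether intrinsic-dimension guarantees for deterministic samplers hold under weaker control of the estimate. We consider the case where no derivative is controlled at all.

\begin{quote}
\emph{\textbf{Q2}: Can an ODE-based sampler converge under the sole assumption of $L^2$ score accuracy, at a rate determined by the intrinsic dimension?}
\end{quote}

\head{Our contribution.} We answer both questions with one construction, which treats the estimate as a black box. Below, $k$ is an information-theoretic dimension, bounded by the metric entropy of the support of $\mu$.
\begin{enumerate}
\item We give a linear smoothing that converts a score error $\eps$ into a Hessian error $\tilde{\mathcal O}(\sqrt k\,\eps)$ in the Frobenius norm (Theorem~\ref{th:hessian}). No procedure can improve on $\sqrt k\,\eps$ (Theorem~\ref{th:lower}).
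\item We show that DDIM with the smoothed estimate has total variation error $\tilde{\mathcal O}(k/T+\sqrt k\,\eps)$, and we give a multiscale bound in the Wasserstein distance (Theorem~\ref{th:sampler}). To our knowledge, this is the first such guarantee for an ODE-based sampler that assumes nothing about the regularity of the estimate.
\item Consequently, every bound on the score matching loss yields a bound for Hessian estimation and for deterministic sampling (Corollary~\ref{co:loss}). Under \eqref{eq:model}, only logarithmic factors are lost.
\item The smoothing involves Gaussian integrals. We replace them with polynomially many evaluations of the estimate while keeping the sampler deterministic, or with logarithmically many randomized evaluations per step (Theorem~\ref{th:queries}).
\end{enumerate}

\head{Paper structure.} Section~\ref{sec:prelim} collects definitions and standard facts. Section~\ref{sec:results} states the results. Section~\ref{sec:proof} proves Theorems~\ref{th:hessian} and~\ref{th:sampler}. The remaining proofs are in the appendix.

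\head{Notation.} We write $f\lesssim g$ if $f\leq Cg$ for an absolute constant $C$, and $\tilde{\mathcal O}$ hides logarithmic factors. The Euclidean and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$. The $L^2$-norm of a matrix-valued function is that of its Frobenius norm. The density of $\cN(0,\sigma^2I_D)$ is $\phi_\sigma$, and $F_\#\sfp$ is the image of $\sfp$ under a map $F$. We identify densities with distributions, and set $x\wedge y=\min\{x,y\}$.

\section{Preliminaries and notations}\label{sec:prelim}

\head{Scores and denoisers.} Let $X\sim\mu$ be bounded, let $Z\sim\cN(0,I_D)$ be independent of $X$, and put $Y_\sigma=X+\sigma Z$. The denoiser and its Jacobian matrix are
\[
m_\sigma(y)=y+\sigma^2s_\sigma(y)=\E[X\mid Y_\sigma=y],\qquad
\nabla m_\sigma(y)=\sigma^{-2}\,\mathrm{Cov}(X\mid Y_\sigma=y)\succeq0 .
\]
A \emph{score estimate} is any Borel map $(\sigma,y)\mapsto\hat s_\sigma(y)$. We put $\hat m_\sigma(y)=y+\sigma^2\hat s_\sigma(y)$ and use the scale-free error
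\[
\eps(\sigma)=\sigma\|\hat s_\sigma-s_\sigma\|_{L^2(\sfp_\sigma)}=\sigma^{-1}\|\hat m_\sigma-m_\sigma\|_{L^2(\sfp_\sigma)} .
\]
It is assumed finite at the noise levels where the estimate is used.

\head{Information.} Define
\[
\iota_\sigma(x,y)=\log\frac{\phi_\sigma(y-x)}{\sfp_\sigma(y)},\qquad
\sfI(\sigma)=\E\,\iota_\sigma(X,Y_\sigma),\qquad
\sfk(\sigma)=\log\E\,e^{\iota_\sigma(X,Y_\sigma)} .
\]
Thus $\sfI(\sigma)$ is the mutual information between $X$ and $Y_\sigma$, and $\sfI(\sigma)\leq\sfk(\sigma)$ by Jensen's inequality. The number $e^{\sfk(\sigma)}-1$ is the $\chi^2$-divergence between the law of $(X,Y_\sigma)$ and the product of its marginals. Hence $\sfk$ is non-increasing, by data processing. The function $v(\sigma)=\E\|X-m_\sigma(Y_\sigma)\|^2$ is non-decreasing, and by \citet{guo05}
\begin{equation}\label{eq:immse}
2\,\sfI(\sigma)=\int_0^{\sigma^{-2}}v(\gamma^{-1/2})\,\dd\gamma\;\geq\;\int_\sigma^\infty t^{-2}\,\dd v(t).
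\end{equation}
The inequality follows from integration by parts.

\head{Gaussian divergence inequality.} For a locally Lipschitz $f:\R^D\to\R^D$, whenever the right-hand side is finite,
\begin{equation}\label{eq:skorokhod}
\E\big(\rdiv f(Z)-Z^\top f(Z)\big)^2\leq\E\|f(Z)\|^2+\E\|\nabla f(Z)\|_F^2 ;
\end{equation}
see \citet[Proposition 1.3.1]{nualart06}.

\head{The DDIM sampler.} Fix noise levels $\sigma_0>\dots>\sigma_T$ and let $a_j=\sigma_j/\sigma_{j+1}-1$. Given denoisers $\tilde m_\sigma$, the sampler draws $\hat Y_0\sim\cN(0,\sigma_0^2I_D)$ and iterates
\begin{equation}\label{eq:ddim}
\hat Y_{j+1}=\frac{\hat Y_j+a_j\,\tilde m_{\sigma_j}(\hat Y_j)}{1+a_j},\qquad 0\leq j<T .
\end{equation}
This discretizes the probability flow ODE $\dd y/\dd\sigma=(y-m_\sigma(y))/\sigma$. We denote the law of $\hat Y_T$ by $\hat\sfp$.

\section{Results}\label{sec:results}

\begin{As}\label{as:main}
The measure $\mu$ is supported in the unit ball. We are given $\smin\in(0,1]$ and $K\geq1$ such that $\sfk(\smin)\leq K$.
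\end{As}

Every distribution on the unit ball satisfies this assumption for some $K$. The next lemma, proved in Appendix~\ref{app:aux}, shows that $K$ measures the intrinsic dimension.

\begin{Lem}\label{lem:cover}
If $N$ balls of radius $r\geq0$ cover the support of $\mu$, then $\sfk(\sigma)\leq\log N+4r^2/\sigma^2$.
\end{Lem}

In particular, $K=4+D\log(1+2/\smin)$ is always admissible. If $\mu$ is the law of $g^*(U)$ in \eqref{eq:model} and $g^*$ has coordinatewise H\"older norm at most $H$, one can take
\begin{equation}\label{eq:Kmodel}
K\lesssim\frac{d}{\beta\wedge1}\log\Big(2+\frac{HdD}{\smin}\Big).
\end{equation}

\subsection{Smoothing across noise levels}

Differentiating a Gaussian average of a function is a classical way to obtain derivatives from values \citep{nesterov17}. There are two obstacles here. First, the averaged estimate is evaluated under a wider distribution, and in high dimension $\sfp_\sigma$ and $\sfp_{\sigma'}$ can be nearly singular unless $|\sigma'/\sigma-1|\lesssim D^{-1/2}$. We avoid this by evaluating each perturbed point with the estimate of its own noise level. Second, averaging introduces a bias. We remove it by Richardson extrapolation.

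\begin{Def}[smoothed estimate]\label{def:smooth}
Let $c_0\in(0,1/2]$ be the absolute constant fixed in Appendix~\ref{app:bias}. For an integer $q\geq1$ and $1\leq i\leq q$, put
\[
\omega=\frac{c_0}{q^{3/2}\sqrt{K+q}},\qquad
\lambda_i=2(-1)^{i-1}\frac{\binom{2q}{q+i}}{\binom{2q}{q}},\qquad
\sigma^{(i)}=\frac{\sigma}{\cos(i\omega)},\qquad
\tau_i=\sigma\tan(i\omega).
\]
The smoothed denoiser and score are
\begin{equation}\label{eq:smooth}
\tilde m_\sigma(y)=\sum_{i=1}^q\lambda_i\,\E\,\hat m_{\sigma^{(i)}}(y+\tau_iZ),\qquad
\tilde s_\sigma(y)=\frac{\tilde m_\sigma(y)-y}{\sigma^2}.
\end{equation}
\end{Def}

The $\lambda_i$ are the weights of the central difference of order $2q$. We will use that
\begin{equation}\label{eq:weights}
\sum_i\lambda_i=1,\quad|\lambda_i|\leq2,\quad\sum_i|\lambda_i|\leq2\sqrt q,\quad
\sigma^2+\tau_i^2=(\sigma^{(i)})^2,\quad\tau_i\leq\sigma\leq\sigma^{(i)}\leq2\sigma .
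\end{equation}
Our bounds involve the following average of the errors at the $q$ levels:
\[
\bar\eps(\sigma)=\Big(\sum_{i=1}^q\frac1i\Big)^{-1}\sum_{i=1}^q\frac{\eps(\sigma^{(i)})}{i}.
\]
The key technical fact is that the smoothing almost reproduces the true denoiser, although its bandwidth does not depend on $D$.

\begin{Lem}\label{lem:bias}
Under Assumption~\ref{as:main}, let $\sigma\geq\smin$ and $b(y)=\sum_i\lambda_i\,\E\,m_{\sigma^{(i)}}(y+\tau_iZ)-m_\sigma(y)$. Then
\[
\sigma^{-1}\|b\|_{L^2(\sfp_\sigma)}+\|\nabla b\|_{L^2(\sfp_\sigma)}\lesssim K\,4^{-q}.
\]
\end{Lem}

The proof is in Appendix~\ref{app:bias}.

\subsection{Log-density Hessian estimation}

\begin{Th}[Hessian from an arbitrary score estimate]\label{th:hessian}
Under Assumption~\ref{as:main}, for every score estimate, every $q\geq1$ and every $\sigma\geq\smin$, the function $\tilde s_\sigma$ is infinitely differentiable and
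\begin{align*}
\sigma\,\|\tilde s_\sigma-s_\sigma\|_{L^2(\sfp_\sigma)}&\lesssim q^{3/2}\,\bar\eps(\sigma)+K4^{-q},\\
\sigma^2\,\|\nabla\tilde s_\sigma-\nabla^2\log\sfp_\sigma\|_{L^2(\sfp_\sigma)}&\lesssim q^2\sqrt{K+q}\;\bar\eps(\sigma)+K4^{-q}.
\end{align*}
\end{Th}

If the errors are at most $\eps$, the choice $q\asymp\log(2+K/\eps)$ gives the Hessian error $\tilde{\mathcal O}(\sqrt K\,\eps)$. The interpolation inequality of \citet{ymp25} bounds this error by a power of $\eps$ smaller than one, with a factor that depends on $D$ and on high-order derivatives of the estimate. Here the estimate need not be continuous. The next theorem shows that $\sqrt K$ is the right factor, even when the estimate is accurate at all noise levels.

\begin{Th}[lower bound]\label{th:lower}
Let $D\geq N\geq2$, $\eps\in(0,1]$, $K=\log(N+1)$ and $\sigma=\smin=(2\log N)^{-1/2}$. There are two measures satisfying Assumption~\ref{as:main} and one score estimate whose error is at most $\eps$ at every noise level under both of them, with the following property. For every Borel function $\hat H:\R^D\to\R^{D\times D}$, at least one of the two measures satisfies
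\[
\sigma^2\,\|\hat H-\nabla^2\log\sfp_\sigma\|_{L^2(\sfp_\sigma)}\gtrsim\sqrt K\,\eps .
\]
\end{Th}

The proof is in Appendix~\ref{app:lower}. Together, the two theorems settle Q1 up to logarithmic factors, for bounds that are free of the ambient dimension.

\subsection{Deterministic sampling}

From now on we fix an accuracy $\delta\in(0,1/2]$, and we set
\begin{equation}\label{eq:q}
q=\Big\lceil8\log_2\frac{K}{\smin\delta}\Big\rceil,\qquad\sfI=\sfI(\smin)\leq K .
\end{equation}

\begin{Th}[DDIM under $L^2$ accuracy]\label{th:sampler}
Under Assumption~\ref{as:main}, take any grid with $\sigma_0\in[1/\delta,2/\delta]$, $\sigma_T=\smin$ and $a=\max_ja_j\leq1$. For every score estimate, the sampler \eqref{eq:ddim} with the denoisers \eqref{eq:smooth} satisfies
\begin{equation}\label{eq:tv}
\TV(\hat\sfp,\sfp_{\smin})\lesssim\delta+a\,\sfI+q^2\sqrt{K+q}\,\sum_{j=0}^{T-1}a_j\,\bar\eps(\sigma_j).
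\end{equation}
Suppose in addition that $\|\hat s_\sigma(y)\|\leq B/\sigma$ for some $B\geq1$ and all $\sigma,y$. If $\Pi$ is the projection onto the unit ball, then
\begin{equation}\label{eq:w1}
W_1(\Pi_\#\hat\sfp,\mu)\lesssim\sqrt D\,\smin+\delta+a\,\sfI+q^{5/2}\sqrt{K+q}\,\sum_{j=0}^{T-1}a_j\,(1\wedge B\sigma_j)\,\bar\eps(\sigma_j).
\end{equation}
\end{Th}

On a geometric grid with $T\geq q$ we have $a\leq q/T$. With $\eps=T^{-1}\sum_j\bar\eps(\sigma_j)$, the bound \eqref{eq:tv} then reads
\[
\TV(\hat\sfp,\sfp_{\smin})\lesssim\delta+\frac{q\,\sfI}{T}+q^3\sqrt{K+q}\;\eps .
\]
This has the form of the bound of \citet{li24sharp}, with the Jacobian term removed and $D$ replaced by the intrinsic dimension. The discretization term is of the same order as in \citet{liang25} and \citet{tang25}, and their conditions on derivatives are not needed. The sum in \eqref{eq:w1} has the multiscale form from which \citet{oko23} and \citet{tangyang24} derive Wasserstein rates for stochastic samplers.

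Some post-processing is unavoidable, as the example of \citet{li24sharp} shows. For instance, an arbitrarily small uniform perturbation of the true denoiser makes the last step of \eqref{eq:ddim} round its output to a fine lattice, and the total variation error is then $1$. On the other hand, we do not prove that $\sqrt K$ is necessary in \eqref{eq:tv}. Stochastic samplers do not pay this factor, and Theorem~\ref{th:lower} concerns only the Hessian.

Statistical guarantees are usually stated for the time-integrated score matching loss. The following corollary, proved in Appendix~\ref{app:aux}, converts them directly.

\begin{Co}\label{co:loss}
Under Assumption~\ref{as:main}, let $\cE^2=\int_{\smin}^{4/\delta}\eps^2(\sigma)\,\dd\sigma/\sigma$. Then
\[
\int_{\smin}^{2/\delta}\sigma^4\|\nabla\tilde s_\sigma-\nabla^2\log\sfp_\sigma\|^2_{L^2(\sfp_\sigma)}\,\frac{\dd\sigma}{\sigma}\lesssim q^4(K+q)\,\cE^2+\delta^2 .
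\]
Further, let $T\geq q$ and $\ell=T^{-1}\log(2/(\smin\delta))$. Draw $\zeta\sim\mathrm{Un}((0,1])$ once, and use the grid $\sigma_j=\smin e^{(T-1-j+\zeta)\ell}$ for $j<T$, with $\sigma_T=\smin$. Then
\[
\E_\zeta\,\TV(\hat\sfp,\sfp_{\smin})\lesssim\delta+\frac{q\,\sfI}{T}+q^{5/2}\sqrt{K+q}\;\cE .
\]
\end{Co}

Consider the model \eqref{eq:model} with known $\sigma_{\rm data}\geq0$. After the substitution $\sigma^2=\sigma_{\rm data}^2+e^{2t}-1$, the quantity $\cE^2$ is the usual integrated loss along the Ornstein--Uhlenbeck process, from a stopping time $t_0$ onwards. \citet{yp25} proved that denoising score matching with ReLU networks, without any constraint on derivatives, achieves $\cE^2\leq\mathrm{poly}(D,1/t_0,\log n)\,n^{-2\beta/(2\beta+d)}$ with high probability for large $n$. By \eqref{eq:Kmodel} and Corollary~\ref{co:loss}, smoothing these same networks gives this rate for the squared Hessian error and for the squared total variation error of DDIM, at the cost of logarithmic factors. Any sharper bound on $\cE$ transfers in the same way.

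\subsection{Sampling with finitely many score evaluations}

In this subsection we assume that $\hat m_\sigma$ takes values in the unit ball. This loses nothing, since projecting onto the ball can only decrease $\eps(\sigma)$. We give two ways to avoid the exact expectation in \eqref{eq:smooth}.

\emph{Frozen nodes.} Draw $Z_1,\dots,Z_M\sim\cN(0,I_D)$ once and keep them fixed. At the points $x$ of a lattice $\eta\mathbb Z^D$, put
\[
\check m_\sigma(x)=\frac1M\sum_{l=1}^M\sum_{i=1}^q\lambda_i\,\hat m_{\sigma^{(i)}}(x+\tau_iZ_l).
\]
Extend $\check m_\sigma$ affinely on each simplex of the triangulation of \citet{kuhn60}. The $D+1$ vertices of the simplex containing $y$ are found by sorting the fractional parts of $y/\eta$. So one value of $\check m_\sigma$ costs $(D+1)qM$ evaluations of the estimate.

\emph{Fresh nodes.} At each step, replace $\tilde m_\sigma(y)$ with $\sum_i\lambda_i\hat m_{\sigma^{(i)}}(y+\tau_iZ_i)$, where $Z_1,\dots,Z_q$ are new independent standard Gaussian vectors.

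\begin{Th}\label{th:queries}
Consider the setting of \eqref{eq:tv}.
\begin{enumerate}
\item[(i)] One can choose $M$ and $1/\eta$ polynomial in $D$, $K$, $1/\smin$, $1/\delta$ and $\log T$ so that, with probability at least $1-\delta$ over the frozen nodes, the sampler with denoisers $\check m_{\sigma_j}$ satisfies \eqref{eq:tv}.
\item[(ii)] If $a\leq q^2\omega^2$, the sampler with fresh nodes satisfies \eqref{eq:tv} with the right-hand side multiplied by $q^3$.
\end{enumerate}
\end{Th}

The proof is in Appendix~\ref{app:queries}. In (i), the output is a fixed continuous piecewise affine function of $\hat Y_0$, but the polynomial cost is large. In (ii), the condition holds once $T\geq\tilde{\mathcal O}(K)$, and a step costs only $q$ evaluations. That version is randomized. However, the conditional mean of each step is exactly \eqref{eq:ddim}, and the conditional variances sum to at most $4q\sum_ja_j^2\leq4q^2a$. In contrast to DDPM, the injected noise therefore vanishes as the grid is refined.

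\section{Proofs of Theorems \ref{th:hessian} and \ref{th:sampler}}\label{sec:proof}

Fix $\sigma\geq\smin$ and let $e_i=\hat m_{\sigma^{(i)}}-m_{\sigma^{(i)}}$. With $b$ from Lemma~\ref{lem:bias}, we decompose
\[
\tilde m_\sigma-m_\sigma=\tilde e+b,\qquad\tilde e=\sum_i\lambda_i\tilde e_i,\qquad\tilde e_i(y)=\E\,e_i(y+\tau_iZ).
\]
Steps 1 and 2 prove Theorem~\ref{th:hessian}. Steps 3--6 prove Theorem~\ref{th:sampler}.

\head{Step 1: the smoothed estimation error.} Let $r_i(y)=(\E\|e_i(y+\tau_iZ)\|^2)^{1/2}$. Since $Y_\sigma$ plus independent $\cN(0,\tau_i^2I_D)$ noise has density $\sfp_{\sigma^{(i)}}$,
\[
\|r_i\|_{L^2(\sfp_\sigma)}=\sigma^{(i)}\eps(\sigma^{(i)}).
\]
Moreover, $\sfp_{\sigma^{(i)}}$ is bounded below by a multiple of $\phi_t$ for every $t\in(\tau_i,\sigma^{(i)})$. Hence $r_i$ is finite everywhere, $\tilde e_i$ is smooth, and $\nabla\tilde e_i(y)=\tau_i^{-1}\E[e_i(y+\tau_iZ)Z^\top]$. The coordinates of $Z$ are orthonormal, so Jensen's and Bessel's inequalities give
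\[
\|\tilde e_i(y)\|\leq r_i(y),\qquad\|\nabla\tilde e_i(y)\|_F\leq r_i(y)/\tau_i .
\]
Next, let $t=\|y-y'\|/\tau_i$. The $\chi^2$-divergence between $\cN(y',\tau_i^2I_D)$ and $\cN(y,\tau_i^2I_D)$ equals $e^{t^2}-1$. For $t\leq1$, the Cauchy--Schwarz inequality therefore gives $\|\tilde e_i(y)-\tilde e_i(y')\|\leq2t\,r_i(y)$. For $t>1$, this difference is at most $t(r_i(y)+r_i(y'))$. Setting $\Lambda=\sum_i|\lambda_i|r_i/\tau_i$, we obtain
\begin{equation}\label{eq:Lambda}
\|\tilde e\|\leq\sigma\Lambda,\qquad\|\nabla\tilde e\|_F\leq\Lambda,\qquad
\|\tilde e(y)-\tilde e(y')\|\leq2\big(\Lambda(y)+\Lambda(y')\big)\|y-y'\| .
\end{equation}
Since $\sigma^{(i)}/\tau_i=1/\sin(i\omega)\leq2/(i\omega)$ and $\sum_{i\leq q}1/i\leq2\sqrt q$,
\begin{equation}\label{eq:Lambdanorm}
\|\Lambda\|_{L^2(\sfp_\sigma)}\leq\frac4\omega\sum_i\frac{\eps(\sigma^{(i)})}{i}\lesssim q^2\sqrt{K+q}\;\bar\eps(\sigma).
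\end{equation}

\head{Step 2: the Hessian bound.} By \eqref{eq:weights}, $\sigma^{-1}\|\tilde e\|_{L^2(\sfp_\sigma)}\leq4\sum_i\eps(\sigma^{(i)})\lesssim q^{3/2}\bar\eps(\sigma)$. Since $\sigma^2(\tilde s_\sigma-s_\sigma)=\tilde e+b$, Theorem~\ref{th:hessian} follows from this bound, \eqref{eq:Lambda}, \eqref{eq:Lambdanorm} and Lemma~\ref{lem:bias}.

\head{Step 3: a majorant of the total error.} We call a Borel function $\Gamma:\R^D\to[0,\infty)$ a \emph{majorant} of a locally Lipschitz map $h$ if $\|h\|\leq\sigma\Gamma$ everywhere, $\|\nabla h\|_F\leq\Gamma$ almost everywhere, and
\[
\|h(y)-h(y')\|\leq\big(\Gamma(y)+\Gamma(y')\big)\|y-y'\|\quad\text{for all }y,y'.
\]
The last condition is the pointwise inequality of \citet{hajlasz96}. A sum of majorants is a majorant of the sum, and $2\Lambda$ is a majorant of $\tilde e$ by \eqref{eq:Lambda}.

We now treat $b$. The second derivative of $m_t$ is $t^{-4}$ times the third central moment tensor of the posterior, so its operator norm is at most $8t^{-4}$. Hence $\nabla b$ is Lipschitz in operator norm with constant $\kappa=24\sqrt q\,\sigma^{-4}$. Put $r=\sigma2^{-q}$. We use Taylor's formula when $\|y-y'\|\leq r$ and the triangle inequality otherwise. This shows that $\|\nabla b\|_F+\kappa r+\|b\|/r$ is a majorant of $b$. By Lemma~\ref{lem:bias} and \eqref{eq:Lambdanorm}, the map $\tilde m_\sigma-m_\sigma$ therefore has a majorant $\Gamma\geq\Lambda$ with
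\begin{equation}\label{eq:Gamma}
\|\Gamma\|_{L^2(\sfp_\sigma)}\lesssim q^2\sqrt{K+q}\;\bar\eps(\sigma)+\big(K+\sqrt q\,\sigma^{-3}\big)2^{-q}.
\end{equation}

\head{Step 4: one step of the sampler.} The next lemma is proved in Appendix~\ref{app:step}. Its constants are free of the dimension, and it does not require the step to be invertible.

\begin{Lem}\label{lem:step}
Let $a\in(0,1]$ and $\sigma'=\sigma/(1+a)$. Let $h$ be locally Lipschitz with a majorant $\Gamma$, and let $F(y)=\big(y+a\,m_\sigma(y)+a\,h(y)\big)/(1+a)$. Then
\[
\TV(F_\#\sfp_\sigma,\sfp_{\sigma'})\leq6a\|\Gamma\|_{L^2(\sfp_\sigma)}+\sfd(\sigma,\sigma'),\qquad
\sfd(\sigma,\sigma')=\frac{3a\,(v(\sigma)-v(\sigma'))+a^2v(\sigma)}{2\sigma^2}.
\]
\end{Lem}

\head{Step 5: the total variation bound.} Let $\hat F_j$ be the $j$-th step in \eqref{eq:ddim}. Write $\sfp_j=\sfp_{\sigma_j}$, $v_j=v(\sigma_j)$ and $\sfd_j=\sfd(\sigma_j,\sigma_{j+1})$, and let $\gamma_j$ be the $L^2(\sfp_j)$-norm of the majorant from Step 3 at level $\sigma_j$. Pinsker's inequality and convexity give $\TV(\phi_{\sigma_0},\sfp_0)\leq1/(2\sigma_0)\leq\delta$. Applying a map to two measures does not increase their total variation distance, so
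\begin{equation}\label{eq:telescope}
\TV(\hat\sfp,\sfp_T)\leq\delta+\sum_j\TV\big((\hat F_j)_\#\sfp_j,\sfp_{j+1}\big)\leq\delta+\sum_j(6a_j\gamma_j+\sfd_j).
\end{equation}
By \eqref{eq:immse},
\[
\sum_j\frac{v_j-v_{j+1}}{\sigma_j^2}\leq2\,\sfI,\qquad
\sum_j\frac{a_jv_{j+1}}{\sigma_j^2}\leq\frac12\sum_j\big(\sigma_{j+1}^{-2}-\sigma_j^{-2}\big)v_{j+1}\leq\sfI .
\]
Hence $\sum_ja_jv_j/\sigma_j^2\leq3\,\sfI$ and $\sum_j\sfd_j\leq5a\,\sfI$. Also $\sum_ja_j\leq2\log(\sigma_0/\smin)\leq q$. By \eqref{eq:q}, the last term of \eqref{eq:Gamma} thus contributes to $\sum_ja_j\gamma_j$ at most a multiple of
\[
q^{3/2}2^{-q/2}\cdot K\smin^{-3}\,(\smin\delta/K)^4\lesssim\delta .
\]
This proves \eqref{eq:tv}.

\head{Step 6: the Wasserstein bound.} By \eqref{eq:weights}, $\|\tilde m_\sigma(y)-y\|\leq4\sqrt q\,B\sigma$, so $\hat F_j$ moves each point by at most $4\sqrt q\,B(\sigma_j-\sigma_{j+1})$. Let $G_j=\hat F_{T-1}\circ\dots\circ\hat F_j$, with $G_T$ the identity. Then $\|G_j(y)-y\|\leq4\sqrt q\,B\sigma_j$.

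Take a $1$-Lipschitz function $\varphi_0$ with $\varphi_0(0)=0$, and let $\varphi=\varphi_0\circ\Pi$. This function is $1$-Lipschitz and $|\varphi|\leq1$. We have
\[
\int\varphi\,\dd(\hat\sfp-\sfp_T)=\int\varphi\circ G_0\,\dd(\phi_{\sigma_0}-\sfp_0)+\sum_j\int\varphi\circ G_{j+1}\,\dd\big((\hat F_j)_\#\sfp_j-\sfp_{j+1}\big).
\]
The first term is at most $2\delta$. If $\sigma_j\geq1$, the $j$-th summand is at most $2(6a_j\gamma_j+\sfd_j)$. If $\sigma_j<1$, write $\varphi\circ G_{j+1}=(\varphi\circ G_{j+1}-\varphi)+\varphi$, and let $F_j$ be the step with the true denoiser. The summand is at most
\[
2\big(2\wedge4\sqrt q\,B\sigma_j\big)(6a_j\gamma_j+\sfd_j)+\|\hat F_j-F_j\|_{L^1(\sfp_j)}+2\,\TV\big((F_j)_\#\sfp_j,\sfp_{j+1}\big).
\]
The middle term is at most $a_j\sigma_j\gamma_j$. The last one is at most $2\sfd_j$, by Lemma~\ref{lem:step} with $h=0$. In both cases the summand is $\lesssim\sfd_j+(1\wedge\sqrt q\,B\sigma_j)a_j\gamma_j$. Finally, $|\int\varphi\,\dd\sfp_T-\int\varphi_0\,\dd\mu|\leq\sqrt D\,\smin$. Summing as in Step 5 and using Kantorovich duality gives \eqref{eq:w1}.
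\myendproof

\appendix

\section{Proof of Lemma \ref{lem:bias}}\label{app:bias}

After dividing $X$ by $\sigma$, we may assume that $\sigma=1$. We use only that $X$ is bounded and that $\sfk(t)\leq K$ for $t\geq1$. Let $z,Z$ be independent standard Gaussian vectors, independent of $X$, and let $Y=X+z$. For $|\theta|\leq q\omega\leq1/2$, put
\[
z_\theta=z\cos\theta+Z\sin\theta,\qquad z_\theta'=-z\sin\theta+Z\cos\theta,\qquad t_\theta=1/\cos\theta,
\]
and $W_\theta=Y+Z\tan\theta=X+t_\theta z_\theta$. For fixed $\theta$, the vectors $X,z_\theta,z'_\theta$ are independent, and $z_\theta,z_\theta'$ are standard Gaussian.

\head{Step 1: reduction to high-order derivatives.} Let $G_0(\theta)=m_{t_\theta}(W_\theta)$, $G_1(\theta)=(\nabla m_{t_\theta})(W_\theta)$ and $n=2q$. For a smooth function $f$,
\[
\sum_{i=-q}^q(-1)^{q+i}\binom{2q}{q+i}f(i\omega)=\omega^{n}\,\E f^{(n)}(\omega S),
\]
where $S$ is a sum of $n$ independent uniform variables on $[-1/2,1/2]$. If $f$ is even, the left-hand side equals $(-1)^q\binom{2q}q\big(f(0)-\sum_{i=1}^q\lambda_if(i\omega)\big)$. The averages of $G_0$ and $G_1$ over $Z$ are even in $\theta$. By Jensen's and Minkowski's inequalities,
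\begin{equation}\label{eq:reduction}
\|\nabla^rb\|_{L^2(\sfp_1)}\leq(q!)^2\,\omega^{n}\sup_{|\theta|\leq q\omega}\frac{\|G_r^{(n)}(\theta)\|_{L^2}}{n!},\qquad r\in\{0,1\}.
\end{equation}

\head{Step 2: derivatives of the posterior weights.} For a point $x$, write $u=x-X$. The posterior law of $X$ given $W_\theta$ is proportional to $e^{H(\theta,x)}\mu(\dd x)$, where
\[
H(\theta,x)=\cos\theta\;u^\top z_\theta-\tfrac12\cos^2\theta\,\|u\|^2 .
\]
Differentiating in $\theta$, we get
\begin{align*}
H'&=-\sin\theta\;u^\top z_\theta+\cos\theta\;u^\top z'_\theta+\sin\theta\cos\theta\,\|u\|^2,\\
H''&=-2\cos\theta\;u^\top z_\theta-2\sin\theta\;u^\top z'_\theta+\cos2\theta\,\|u\|^2 .
\end{align*}
Since $H$ is an affine combination of $\cos2\theta$ and $\sin2\theta$, we also have $H^{(j+2)}=-4H^{(j)}$ for $j\geq1$. Define
\[
\Xi=\big(1+\|u\|^2+|u^\top z_\theta|+(u^\top z_\theta')^2\big)^{1/2},\qquad V=2(\Xi+|\theta|\,\Xi^2)\geq2 .
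\]
Then $|H'|\leq V$ and $|H''|\leq4\Xi^2\leq V^2$, so $|H^{(j)}|\leq V^j$ for all $j\geq1$. A set of $j$ elements has at most $j!$ partitions. Fa\`a di Bruno's formula therefore gives $|\partial_\theta^je^H|\leq j!\,V^je^H$.

\head{Step 3: Taylor coefficients.} Fix $\theta$, and let $\langle\cdot\rangle$ denote the average over $x$ under the posterior given $W_\theta$. For $\psi\in\{1,u,uu^\top\}$, let $S_\psi(\zeta)=\langle\psi\,e^{H(\theta+\zeta,x)-H(\theta,x)}\rangle$. Then
\[
G_0(\theta+\zeta)=X+\frac{S_u}{S_1},\qquad
G_1(\theta+\zeta)=\cos^2(\theta+\zeta)\Big(\frac{S_{uu^\top}}{S_1}-\frac{S_uS_u^\top}{S_1^2}\Big).
\]
Put $\bar V=\langle V^{2n}\rangle^{1/(2n)}$ and let $j\leq n$. By Step 2 and the Cauchy--Schwarz inequality, the $j$-th Taylor coefficient of $S_\psi$ at $\zeta=0$ has norm at most $\langle\|\psi\|^2\rangle^{1/2}\bar V^j$, where we use the Frobenius norm for matrices. Since $S_1(0)=1$, induction shows that the $j$-th coefficient of $1/S_1$ is at most $(2\bar V)^j$ in absolute value. The same bound holds for $\cos^2(\theta+\zeta)$. Each term above is a product of at most five such series, and $\binom{n+4}4\leq2^{n+4}$. Hence
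\[
\frac{\|G_r^{(n)}(\theta)\|}{n!}\leq32\,\langle1+\|u\|^4\rangle^{1/2}(4\bar V)^n .
\]
Now let $x=X'$ be drawn from the posterior given $W_\theta$, conditionally independently of everything else. The Cauchy--Schwarz and Jensen inequalities yield
\begin{equation}\label{eq:Gn}
\frac{\|G_r^{(n)}(\theta)\|_{L^2}}{n!}\leq32\,\big\|1+\|u\|^4\big\|_{L^2}^{1/2}\,\big(4\|V\|_{L^{4n}}\big)^n .
\end{equation}

\head{Step 4: moment bounds.} The variables $\iota=\iota_{t_\theta}(X,W_\theta)$ and $\iota'=\iota_{t_\theta}(X',W_\theta)$ have the same law. Since $\E e^\iota\leq e^K$ and $\E e^{-\iota}=1$, we have $\|\iota\|_{L^p}\lesssim K+p$ for all $p\geq1$.

The density of $(X,X',W_\theta)$ with respect to $\mu\otimes\mu\otimes\dd w$ is $\phi_{t_\theta}(w-x)\phi_{t_\theta}(w-x')/\sfp_{t_\theta}(w)$. Also, $\int\sqrt{\phi_t(w-x)\phi_t(w-x')}\,\dd w=e^{-\|x-x'\|^2/(8t^2)}$. Therefore
\[
\E\exp\Big\{\frac{\|u\|^2}{8t_\theta^2}-\frac{\iota+\iota'}2\Big\}=1 .
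\]
As $t_\theta\leq2$, this gives $\|\,\|u\|^2\|_{L^p}\lesssim K+p$. Next, $H(\theta,X')=\iota'-\iota$, so $|u^\top z_\theta|\leq2|\iota'-\iota|+\|u\|^2$. Finally, $z'_\theta$ is independent of $u$, so $\|(u^\top z'_\theta)^2\|_{L^p}\lesssim p(K+p)$. Altogether, $\|\Xi^2\|_{L^p}\lesssim p(K+p)$.

We have $|\theta|\leq q\omega=c_0/\sqrt{q(K+q)}$ with $c_0\leq1/2$. Thus $4\|V\|_{L^{8q}}\leq C_1\sqrt{q(K+q)}$ for an absolute constant $C_1\geq1$ that does not depend on $c_0$. Substituting into \eqref{eq:Gn} and \eqref{eq:reduction}, and using $q!\leq q^q$, we obtain
\[
\|\nabla^rb\|_{L^2(\sfp_1)}\lesssim K\Big(C_1q\omega\sqrt{q(K+q)}\Big)^{2q}=K(c_0C_1)^{2q}.
\]
It remains to take $c_0=1/(2C_1)$.
\myendproof

\section{Proof of Lemma \ref{lem:step}}\label{app:step}

As in \citet{li24sharp} and \citet{liang25}, we compare densities along the step. Charging the discretization error to the decrease of $v$ follows the idea of \citet{benton24}. By rescaling, assume that $\sigma=1$. Write $\sfp,s,m$ for $\sfp_1,s_1,m_1$, and let $\Gamma\in L^2(\sfp)$. Put
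\[
\Sigma=\nabla m,\qquad J=\nabla h,\qquad R=(I_D+a\Sigma)^{-1},\qquad Q=\tr(a^2\Sigma^2R).
\]

\head{Step 1: injectivity on a large set.} Let $A=\{a\Gamma\leq1/4\}$, so that $\sfp(A^c)\leq4a\|\Gamma\|_{L^2(\sfp)}$. The map $m$ is monotone because $\Sigma\succeq0$. Hence, for $y,y'\in A$,
\[
(1+a)\,(y-y')^\top\big(F(y)-F(y')\big)\geq\tfrac12\|y-y'\|^2,
\]
and $F$ is injective on $A$. Let $\Theta(y)=\sfp_{\sigma'}(F(y))\,|\det\nabla F(y)|/\sfp(y)$. By the area formula, every Borel set $S$ satisfies
\[
F_\#\sfp(S)+\sfp_{\sigma'}(S^c)\geq\int_{A\cap F^{-1}(S)}\sfp+\int_{A\setminus F^{-1}(S)}\Theta\,\sfp\geq\int_A(1\wedge\Theta)\,\sfp .
\]
Since $1-\Theta\leq-\log\Theta$, it follows that
\begin{equation}\label{eq:overlap}
\TV(F_\#\sfp,\sfp_{\sigma'})\leq\sfp(A^c)+\int_A(-\log\Theta)_+\,\sfp .
\end{equation}

\head{Step 2: a lower bound on the density ratio.} We have $(F(y)-x)/\sigma'=(y-x)+a(m+h-x)$ and $\nabla F=\sigma'(I_D+a\Sigma+aJ)$. Let $\langle\cdot\rangle$ be the posterior average over $x$ given $Y_1=y$. Then
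\[
\Theta=|\det(I_D+a\Sigma+aJ)|\,\Big\langle\exp\Big\{-a(y-x)^\top(m+h-x)-\frac{a^2}2\|m+h-x\|^2\Big\}\Big\rangle .
\]
By Jensen's inequality, the logarithm of the second factor is at least
\[
a\,s^\top h-a\tr\Sigma-\tfrac{a^2}2\big(\|h\|^2+\tr\Sigma\big).
\]
Applying $\log(1+t)\geq t-t^2/(1+t)$ to the eigenvalues of $a\Sigma$ gives
\begin{equation}\label{eq:logdet}
\log\det(I_D+a\Sigma)\geq a\tr\Sigma-Q .
\end{equation}
Almost everywhere on $A$ we have $\|aRJ\|_F\leq1/4$. The power series of the logarithm and the identity $R=I_D-a\Sigma R$ then give
\[
\log\det(I_D+aRJ)\geq a\tr(RJ)-a^2\|J\|_F^2\geq a\rdiv h-\tfrac12Q-\tfrac32a^2\|J\|_F^2,
\]
where we used $\|a\Sigma R\|_F^2\leq Q$. Adding these three bounds, and noting that $2a^2\Gamma^2\leq a\Gamma/2$ on $A$, we get
\begin{equation}\label{eq:ratio}
\log\Theta\geq a\big(\rdiv h+s^\top h\big)-\tfrac32Q-\tfrac{a^2}2\tr\Sigma-\tfrac a2\Gamma\quad\text{almost everywhere on }A .
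\end{equation}

\head{Step 3: the first-order term.} Since $s(Y_1)=-\E[Z\mid Y_1]$, the variable $(\rdiv h+s^\top h)(Y_1)$ is the conditional expectation of $\rdiv h(X+Z)-Z^\top h(X+Z)$ given $Y_1$. Applying \eqref{eq:skorokhod} conditionally on $X$, we obtain
\begin{equation}\label{eq:stein}
\|\rdiv h+s^\top h\|_{L^2(\sfp)}\leq\sqrt2\,\|\Gamma\|_{L^2(\sfp)} .
\end{equation}

\head{Step 4: the second-order term.} Suppose that, besides $Y_1$, we observe $\sqrt a\,X+Z'$ with independent standard Gaussian noise $Z'$. The pair is equivalent to one observation at the noise level $(1+a)^{-1/2}\geq\sigma'$. Conditionally on $Y_1$, the best affine estimate of $X$ from the new observation has mean squared error $\tr(\Sigma R)=\tr\Sigma-Q/a$. Since $\E\tr\Sigma(Y_1)=v(1)$, this shows that
\begin{equation}\label{eq:Q}
\E\,Q(Y_1)\leq a\big(v(1)-v(\sigma')\big).
\end{equation}
The lemma follows from \eqref{eq:overlap}, \eqref{eq:ratio}, \eqref{eq:stein} and \eqref{eq:Q}, because $4+\sqrt2+1/2\leq6$.
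\myendproof

\section{Proof of Theorem \ref{th:lower}}\label{app:lower}

Let $\mu_w$ put mass $1-w$ at the origin and mass $w/N$ at each of the first $N$ standard basis vectors. We take $w_0=1/2$ and $w_1=1/2+\kappa$ with $0<\kappa\leq1/4$, and we let the estimate be the true score of $\mu_{w_0}$. Assumption~\ref{as:main} holds by Lemma~\ref{lem:cover} with $r=0$.

Consider a noise level $1/\alpha$ and rescale so that the noise is standard. The two densities become $\phi_1f_0$ and $\phi_1f_1$, where
\[
f_r=1-w_r+w_rS,\qquad S=\sum_{l=1}^Nt_l,\qquad t_l=\frac{e^{\alpha y_l-\alpha^2/2}}N .
\]
Note that $(1+S)/4\leq f_r\leq1+S$. Direct differentiation gives, for $l\leq N$,
\begin{equation}\label{eq:lowerder}
\partial_l\log\frac{f_1}{f_0}=\frac{\alpha\kappa t_l}{f_0f_1},\qquad
\partial_l^2\log\frac{f_1}{f_0}=\frac{\alpha^2\kappa t_l}{f_0f_1}\Big(1-\frac{w_0t_l}{f_0}-\frac{w_1t_l}{f_1}\Big).
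\end{equation}
Under the probability density $Nt_1\phi_1$, the variable $\log t_1$ has law $\cN(\alpha^2/2-\log N,\alpha^2)$ and is independent of $S-t_1$. We write $\E_*$ and $\p_*$ for this law, and put $\alpha_*=\sqrt{2\log N}\geq1$.

\head{Step 1: the scores are close at every level.} The error under $\mu_{w_0}$ is zero. By \eqref{eq:lowerder}, the squared error under $\mu_{w_1}$ is
\[
\sum_l\int\frac{\alpha^2\kappa^2t_l^2}{f_0^2f_1}\,\phi_1\lesssim\alpha^2\kappa^2\,\E_*\frac{t_1}{(1+t_1)^3}.
\]
The density of $\log t_1$ is at most $1/\alpha$, so the right-hand side is $\lesssim\kappa^2\alpha$. If $\alpha>2\alpha_*$, the mean of $\log t_1$ is at least $3\alpha^2/8$, and the expectation is at most $\E_*t_1^{-3/8}\leq e^{-9\alpha^2/128}$. So the squared error is $\lesssim\kappa^2\alpha_*$ for every $\alpha>0$. We choose $\kappa=c\,\eps/\sqrt{\alpha_*}$ with a small absolute constant $c$, which makes the error at most $\eps$.

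\head{Step 2: the Hessians are far apart.} Let $\alpha=\alpha_*$, so that $\log t_1\sim\cN(0,\alpha_*^2)$ under $\p_*$. Consider the events $A_l=\{9\leq t_l\leq18,\ S-t_l\leq2\}$. Since $\E_*(S-t_1)\leq1$, Markov's inequality and independence give $\p_*(A_1)\gtrsim1/\alpha_*$. On $A_l$ we have $w_rt_l/f_r\geq t_l/(t_l+3)\geq3/4$ and $f_r\leq21$. Hence $|\partial_l^2\log(f_1/f_0)|\gtrsim\alpha_*^2\kappa$ on $A_l$. As $f_0\wedge f_1\geq t_l/2$,
\[
\int\Big\|\nabla^2\log\frac{f_1}{f_0}\Big\|_F^2\,(f_0\wedge f_1)\,\phi_1\gtrsim\alpha_*^4\kappa^2\sum_l\int_{A_l}t_l\,\phi_1=\alpha_*^4\kappa^2\,\p_*(A_1)\gtrsim\alpha_*^2\eps^2 .
\]
For any $\hat H$, the sum of its two rescaled squared errors is at least half of the integral on the left. Since $\alpha_*^2\geq K$, the claim follows.
\myendproof

\section{Proof of Theorem \ref{th:queries}}\label{app:queries}

\head{Proof of (i).} Since $\|\hat m_\sigma\|\leq1$, the first and second derivatives of $\tilde m_\sigma$ are uniformly $\lesssim\sqrt q\,\tau_1^{-1}$ and $\lesssim\sqrt q\,\tau_1^{-2}$, respectively. So there is a number $P\geq2$, polynomial in $K$, $1/\smin$ and $1/\delta$, that bounds $\sqrt q$, $1/\smin$, $\|\nabla\tilde m_\sigma\|_F$ and the Lipschitz constant of $\nabla\tilde m_\sigma$ in operator norm, for all $\sigma\geq\smin$. Put
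\[
\eta=\frac{\delta}{qDP^2},\qquad\mathcal Q=[-\rho,\rho]^D,\qquad\rho=1+C\sigma_0\sqrt{\log(D/\eta)} .
\]
For a large absolute constant $C$, we have $\sfp_{\sigma_j}(\mathcal Q^c)\leq\eta^4$ for all $j$.

At a lattice point $x$, the vector $\check m_\sigma(x)$ is an average of $M$ independent vectors with mean $\tilde m_\sigma(x)$ and norm at most $2\sqrt q$. We apply Hoeffding's inequality to each coordinate, with a union bound over the steps and the lattice points of $[-\rho-1,\rho+1]^D$. For
\[
M\asymp qD\eta^{-4}\big(D\log(\rho/\eta)+\log(T/\delta)\big),
\]
with probability at least $1-\delta$, we get $\|\check m_{\sigma_j}(x)-\tilde m_{\sigma_j}(x)\|\leq\eta^2$ at all these points and for all $j$. We work on this event.

Fix $\sigma=\sigma_j$ and let $g=\check m_\sigma-\tilde m_\sigma$. On a Kuhn simplex, each partial derivative of $\check m_\sigma$ is a difference quotient along an edge of length $\eta$ parallel to the corresponding axis, and the simplex has diameter $\eta\sqrt D$. Hence, on $\mathcal Q$,
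\[
\|g\|\leq\eta^2+P\eta\sqrt D,\qquad\|\nabla g\|_F\leq\sqrt D\,\big(2\eta+P\eta\sqrt D\big),
\]
the second bound holding almost everywhere. On the whole space, $\|g\|\leq4\sqrt q$ and $\|\nabla g\|_F\leq4\sqrt{qD}/\eta+P$. Since $\mathcal Q$ is convex, the function $5DP^2(\eta+\eta^{-1}\mathbf 1_{\mathcal Q^c})$ is a majorant of $g$. Its $L^2(\sfp_\sigma)$-norm is at most $10\delta/q$. Adding it to the majorant in \eqref{eq:Gamma} increases the right-hand side of \eqref{eq:telescope} by at most $60\delta$, because $\sum_ja_j\leq q$. This proves (i).

\head{Proof of (ii).} We first consider one step, rescaled to $\sigma=1$. We keep the notation of Appendix~\ref{app:step}, with $h=\tilde m_1-m$ and with $a$ the current step size. Let $\nu$ be the density of the output when the input has density $\sfp$. Let $F_0(y)=\sigma'(y+a\,m(y))$ be the exact step, which is a diffeomorphism of $\R^D$. Define
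\[
\Delta=\sum_i\lambda_i\hat m_{\sigma^{(i)}}(y+\tau_iZ_i)-m(y).
\]
Given the $q$ query points $w_i$, the output is an affine function of the input. It equals $F_0(y)$ exactly when the input is $y-a\Delta$, where $w_i=y+\tau_iZ_i$. Integrating over the query points gives
\[
\nu(F_0(y))=(\sigma')^{-D}\,\E\Big[\sfp(y-a\Delta)\prod_i\exp\Big\{-\frac{a\,Z_i^\top\Delta}{\tau_i}-\frac{a^2\|\Delta\|^2}{2\tau_i^2}\Big\}\Big].
\]
Since $\nabla^2\log\sfp\succeq-I_D$, we have $\log\sfp(y-a\Delta)\geq\log\sfp(y)-a\,s^\top\Delta-a^2\|\Delta\|^2/2$. Moreover,
\[
\E\Delta=h(y),\qquad\sum_i\frac{\E Z_i^\top\Delta}{\tau_i}=\rdiv\tilde m_1(y)=\tr\Sigma+\rdiv h,\qquad1+\sum_i\tau_i^{-2}\leq4\omega^{-2}.
\]
The density of $(F_0)_\#\sfp$ at $F_0(y)$ is $(\sigma')^{-D}\sfp(y)/\det(I_D+a\Sigma)$. Thus Jensen's inequality and \eqref{eq:logdet} give
\begin{equation}\label{eq:fresh}
\log\frac{\nu}{(F_0)_\#\sfp}(F_0(y))\geq-Q-a\big(\rdiv h+s^\top h\big)-2a^2\omega^{-2}\,\E\|\Delta\|^2 .
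\end{equation}

Let $\Delta_0$ be defined as $\Delta$ with the true denoisers. Since $\tau_i\leq2q\omega$, we have $\sum_i|\lambda_i|r_i\leq2q\omega\Lambda$, and so $\E\|\Delta\|^2\leq2\E\|\Delta_0\|^2+8q^2\omega^2\Lambda^2$. Next, $m_{\sigma^{(i)}}(Y_1+\tau_iZ_i)$ is the conditional expectation of $m(Y_1)$ given $Y_1+\tau_iZ_i$. The mean squared distance between these two vectors is therefore $v(\sigma^{(i)})-v(1)$. With $c=1/\cos(q\omega)$, \eqref{eq:weights} then yields
\[
\int\E\|\Delta_0\|^2\,\sfp\leq4q\,\big(v(c)-v(1)\big).
\]
We bound $\TV(\nu,(F_0)_\#\sfp)$ by the $\sfp$-mean of $1\wedge(-\log(\nu/(F_0)_\#\sfp))_+$, evaluated at $F_0(y)$. We use \eqref{eq:fresh}, \eqref{eq:stein}, \eqref{eq:Q} and the inequality $1\wedge16a^2q^2\Lambda^2\leq4aq\Lambda$. Together with Lemma~\ref{lem:step} for the exact step, this shows that, in the original scale, step $j$ contributes to \eqref{eq:telescope} at most a multiple of
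\[
q\,a_j\gamma_j+\sfd_j+\frac{q\,a_j^2}{\omega^2}\cdot\frac{v(c\sigma_j)-v(\sigma_j)}{\sigma_j^2}.
\]

The first two terms were summed in Section~\ref{sec:proof}. For the third, let $a$ again denote $\max_ja_j$. For each $t$, the sum of $a_j$ over the indices with $\sigma_j\in[t/c,t]$ is at most $2(\log c+a)\leq4q^2\omega^2$. Since $c\leq2$, Fubini's theorem and \eqref{eq:immse} give
\[
\sum_ja_j\frac{v(c\sigma_j)-v(\sigma_j)}{\sigma_j^2}\leq16q^2\omega^2\int_{\smin}^\infty t^{-2}\,\dd v(t)\leq32q^2\omega^2\,\sfI .
\]
So the third terms sum to at most $32q^3a\,\sfI$, which proves (ii).
\myendproof

\section{Auxiliary results}\label{app:aux}

\head{Proof of Lemma \ref{lem:cover}.} Partition the support into at most $N$ Borel sets $S_i$ of diameter at most $2r$, and discard those of measure zero. Let $\mu_i$ be $\mu$ conditioned on $S_i$. We have $\sfp_\sigma\geq\mu(S_i)\,\mu_i*\phi_\sigma$. By convexity of $t\mapsto1/t$, every $x\in S_i$ satisfies
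\[
\int\frac{\phi_\sigma^2(y-x)}{\sfp_\sigma(y)}\,\dd y\leq\frac1{\mu(S_i)}\int e^{\|x-x'\|^2/\sigma^2}\mu_i(\dd x')\leq\frac{e^{4r^2/\sigma^2}}{\mu(S_i)} .
\]
Integrating over $x\sim\mu$ gives $e^{\sfk(\sigma)}\leq Ne^{4r^2/\sigma^2}$.
\myendproof

\head{Proof of Corollary \ref{co:loss}.} The ratios $\sigma^{(i)}/\sigma\in[1,2]$ do not depend on $\sigma$, and the measure $\dd\sigma/\sigma$ is invariant under scaling. By convexity,
\[
\int_{\smin}^{2/\delta}\bar\eps^{\,2}(\sigma)\,\frac{\dd\sigma}{\sigma}\leq\cE^2 .
\]
The first claim now follows from Theorem~\ref{th:hessian}, since $\log(2/(\smin\delta))\leq q/2$ and $qK^216^{-q}\lesssim\delta^2$. For the second claim, $\ell\leq q/(2T)\leq1/2$, so the grid satisfies the conditions of Theorem~\ref{th:sampler} with $a_j\leq2\ell\leq q/T$. Finally,
\[
\E_\zeta\sum_j\ell\,\bar\eps(\sigma_j)=\int_{\smin}^{2/\delta}\bar\eps(\sigma)\,\frac{\dd\sigma}{\sigma}\leq\sqrt q\;\cE,
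\]
and we substitute this into \eqref{eq:tv}.
\myendproof

\end{document}
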